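\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[The minimum of the delta invariant in genus two]{The minimum of the Faltings delta invariant in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that the Bolza surface is the unique minimizer of the Faltings delta invariant in genus two. This follows from two sharp inequalities for principally polarized abelian surfaces: the Petersson norm of the Igusa cusp form and the mean of the logarithm of the normalized theta function are both largest exactly at the jacobian of the Bolza surface. The first inequality was found numerically by C.~Klein, A.~Kokotov and D.~Korotkin.
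\end{abstract}

\maketitle

\section{Introduction}

Let $A=\cc^2/(\zz^2+\Omega\zz^2)$ be a principally polarized abelian surface and write $Y=\im\Omega$. The Riemann theta function gives rise to two real invariants of $A$. The first is the Petersson norm of the Igusa cusp form,
\[ \|\chi_{10}\|(A)=2^{-12}(\det Y)^5\prod_{\epsilon\ \mathrm{even}}|\theta[\epsilon](0,\Omega)|^2 \, . \]
The second is the mean $H(A)$, for the Haar probability measure on $A$, of the logarithm of $\|\theta\|(z)=(\det Y)^{1/4}e^{-\pi Y^{-1}[\im z]}|\theta(z,\Omega)|$. Suppose that $A$ is the jacobian of a compact Riemann surface $M$ of genus two. By results of J.-B.~Bost \cite{bo} and R.~de Jong \cite{dj}, the Faltings invariant \cite{fa} and the Kawazumi-Zhang invariant of $M$ are
\begin{equation} \label{bost}
\delta(M)=-16\log2\pi-\log\|\chi_{10}\|-4H \, , \qquad \varphi(M)=-\tfrac12\log\|\chi_{10}\|+10H \, .
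\end{equation}
These quantities are the archimedean terms in the intersection theory of arithmetic surfaces of genus two \cite{bmm}. The invariant $H$ also governs the standard lower bounds for the Faltings height \cite{au}.

In genus one the analogues of $\|\chi_{10}\|$, $H$ and $-\delta$ are increasing functions of $(\im\tau)^6|\Delta(\tau)|$, so they are largest at the hexagonal torus, cf.~\cite{ops}. We solve the corresponding problems in genus two, where the three invariants are no longer functions of one another. Let $M_0$ be the Bolza surface $y^2=x^5-x$, also called the Burnside curve, and let $A_0$ be its jacobian.

\begin{thmA} Every principally polarized abelian surface $A$ satisfies
\[ \log\|\chi_{10}\|(A)\leq\log\|\chi_{10}\|(A_0)=-10.656\ldots \, , \]
with equality only if $A\cong A_0$.
\end{thmA}

Klein, Kokotov and Korotkin \cite{kkk} proved that $A_0$ is a critical point, and identified it as the absolute maximum by a numerical search of the fundamental domain. Their interest was in the determinant of the Laplacian for the Bergman metric, which is a constant multiple of $\|\chi_{10}\|^{1/6}$.

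\begin{thmB} Every principally polarized abelian surface $A$ satisfies
\[ H(A)\leq H(A_0)=-0.4808\ldots \, , \]
with equality only if $A\cong A_0$.
\end{thmB}

The usual bound, given by Jensen's inequality, is $H(A)<-\frac12\log2=-0.346\ldots$. Inserting Theorems A and B into (\ref{bost}) gives the result of the title.

\begin{thmC} Every compact Riemann surface $M$ of genus two satisfies
\[ \delta(M)\geq\delta(M_0)=-16.826\ldots \, , \]
with equality only if $M\cong M_0$.
\end{thmC}

The best earlier bound known to us is $\delta(M)>-20.09$. It follows from the work of R.~Wilms on $\delta$ in arbitrary genus \cite{wi1} and his recent inequality $\varphi(M)>\frac12$ \cite{wi2}. The value $\varphi(M_0)=0.51986\ldots$ was computed by B.~Pioline \cite{pi}. Our theorems do not decide whether this is the minimum of $\varphi$, since the two terms of $\varphi$ in (\ref{bost}) have opposite signs.

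The proofs of Theorems A and B have the same three steps. At a maximum the derivative towards the cusp vanishes, and this allows us to eliminate the first oscillating Fourier-Jacobi term. Estimating what is left shows that the period lattice has no short vector. Voronoi's theory of perfect forms then places the maximum near $A_0$. Finally we compare the maximum with $A_0$ along a line, using the vanishing of the derivative once more to remove the cubic Taylor term. For Theorem B we depend on the Fourier expansion of $\varphi$ found in \cite{pi}. All numerical bounds below come from explicit rapidly convergent series or from explicit functions of one variable.

\section{Fourier expansions} \label{fourier}

This section sets up the expansions and bounds their tails. We write
\[ \Omega=\frac{i}{2\pi}\begin{pmatrix} w_1+w_3&w_3\\ w_3&w_2+w_3\end{pmatrix}, \qquad w_j=x_j-i\theta_j \, , \qquad u_j=e^{-w_j} \, . \]
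Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $x_j$, so that $e_2=4\pi^2\det Y$. For $z\in\cc^3$ let $z_*$ be the mean of its coordinates and put $z^\perp=z-z_*(1,1,1)$. For a non-zero $n\in\zz_{\geq0}^3$ we always write
\[ m=n_1+n_2+n_3 \, , \qquad N=4n_1n_2-(n_3-n_1-n_2)^2=m^2/3-2|n^\perp|^2 \, . \]

Let $c(N)$ and $\tilde c(N)$ be the coefficients of the weak Jacobi forms $2\phi_{0,1}$ and $-\phi_{-2,1}$ of \cite{ez}. They vanish unless $N\geq-1$ and $N\equiv0,3 \bmod 4$, and begin as follows.
\[ \begin{array}{c|rrrrrrrrr}
N&-1&0&3&4&7&8&11&12&15\\ \hline
c&2&20&-128&216&-1026&1616&-5504&8032&-23550\\
\tilde c&-1&2&-8&12&-39&56&-152&208&-513
\end{array} \]
We put
\[ a_n=\sum_{d\mid n}\frac{c(N/d^2)}{d} \, , \qquad b_n=\sum_{d\mid n}\frac{\tilde c(N/d^2)}{d^3} \, , \qquad p_n=a_n-2Nb_n \, . \]
Let $d=\gcd(n)$. If $N=0$ then $a_n=p_n=20\sigma_{-1}(d)$ and $b_n=2\sigma_{-3}(d)$. If $N=-d^2$ then $a_n=2/d$, $b_n=-1/d^3$ and $p_n=0$. For all other $n$ with $N<0$ the three coefficients vanish.

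We work with the functions
\[ U=\log\|\chi_{10}\|+10\log2\pi \, , \qquad V=20H+10\log2\pi \, . \]
For $x_j>0$ and $e_2>\pi^2$, the product formula of V.~Gritsenko and V.~Nikulin \cite{gn} reads
\begin{equation} \label{U}
U=5\log e_2-e_1-\sum_na_n\re u^n \, .
\end{equation}
In the same range the Fourier expansion in \cite{pi}, with its polylogarithms expanded, reads
\[ \varphi=\frac{e_1}{12}-\frac{5e_3}{12e_2}+\frac{5\zeta(3)}{e_2}+\sum_nb_n\Big(N+\frac{5(1+n\cdot x)}{e_2}\Big)\re u^n \, . \]
As $V=U+2\varphi$ by (\ref{bost}), we obtain
\begin{equation} \label{V}
V=5\log e_2-\frac56\Big(e_1+\frac{e_3}{e_2}\Big)+\frac{10\zeta(3)}{e_2}-\sum_nA_n\re u^n \, ,
\end{equation}
where $A_n=p_n-10b_n(1+n\cdot x)/e_2$. By continuity both formulas persist for $x_3=0$, and (\ref{V}) also holds at products of elliptic curves.

\begin{lem} \label{coeff} For $N>0$ we have
\[ |a_n|\leq3.2\,N^{-1}e^{\pi\sqrt N} \, , \qquad |p_n|\leq5.7\,N^{-3/2}e^{\pi\sqrt N} \, , \qquad |b_n|\leq1.5\,N^{-2}e^{\pi\sqrt N} \, . \]
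\end{lem}
\begin{proof} Put $s=\pi\sqrt N$. The Rademacher expansions (\cite{br}, Section 1.3) are
\[ c(N)=\frac{4\pi}{N^{3/4}}\sum_{j\geq1}K_j\,I_{3/2}(s/j) \, , \qquad \tilde c(N)=\frac{2\pi}{N^{7/4}}\sum_{j\geq1}K_j\,I_{7/2}(s/j) \, , \]
with the same normalized Kloosterman sums $K_j=K_j(N)$, and $|K_j|\leq1$. The Bessel functions satisfy $I_{3/2}(s)-I_{7/2}(s)=5I_{5/2}(s)/s$ and $I_\nu(s)\leq e^s/\sqrt{2\pi s}$, as well as $I_\nu(s/j)\leq(2/j)^\nu I_\nu(s/2)$ for $j\geq2$. For $N\geq7$ this gives bounds of the stated form for $c$, $c-2N\tilde c$ and $\tilde c$, with constants $3.12$, $5.42$ and $1.46$. By the table they hold for $N=3,4$ too. Divisors $d\geq2$ occur only for $N\geq12$. They multiply the first and third constant by at most $1+(N/3)e^{-s/2}<1.02$, and the second by at most $1+(N/3)^{3/2}e^{-s/2}<1.04$.
\end{proof}

For $m\geq8$ and $j\leq4$, every chord of $\pi s-j\log s$ over an interval $[s_0,m/\sqrt3]$ with $s_0\geq\sqrt3$ has slope at least $\sqrt3$. This gives the first of the following inequalities, in which $m\geq8$ and $N>0$:
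\begin{equation} \label{gauss}
\frac{e^{\pi\sqrt N}}{N^{j/2}}\leq\Big(\frac{\sqrt3}{m}\Big)^je^{\pi m/\sqrt3-3|n^\perp|^2/m} \, , \qquad \sum_{n_1+n_2+n_3=m}e^{-l|n^\perp|^2/m}\leq\frac{1.82\,m}{l} \, .
\end{equation}
The second holds for $l=2,3$, by Poisson summation on the lattice $A_2$.

The period lattice carries the quadratic form $G=G(\Omega)$ whose value at $l+\Omega k$ is $Y[k]+Y^{-1}[l+(\re\Omega)k]$. Its matrix is symplectic. We put
\[ y=x_2+x_3 \, , \qquad v=x_2x_3/y \, , \qquad t=x_1+v=e_2/y \, , \qquad y_0=\pi\sqrt3 \, . \]
Using $\mathrm{Sp}_4(\zz)$ we can make $(1,0)$ a shortest vector. Using the stabilizer of this vector we can then move $\Omega_{22}$ into the standard fundamental domain and achieve $0\leq x_3\leq y/2$. We call such an $\Omega$ \emph{reduced}. Comparing $(1,0)$ with $(0,1)$ we see that a reduced $\Omega$ satisfies
\begin{equation} \label{reduced}
\min G=2\pi/t \, , \qquad x_1\geq x_2\geq x_3\geq0 \, , \qquad y_0\leq y\leq4t/3 \, , \qquad v\leq y/4 \, .
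\end{equation}
Write $\partial=\partial/\partial x_1$, and $g(x)=(1+x)e^{-x}$.

\begin{lem} \label{tails} Let $\Omega$ be reduced. Then
\begin{align}
\sum_{n_1\geq2}(n_1-1)|a_n|\,e^{-n\cdot x}&<0.007 \quad \textrm{if } t\geq4.685 \, , \label{tailU}\\
\sum_{n_1\geq1}|(n_1-1)A_n-\partial A_n|\,e^{-n\cdot x}&<0.011 \quad \textrm{if } t\geq4.62 \, . \label{tailV}
\end{align}
\end{lem}
\begin{proof} Put $k=n_1$ and $r=n_3-n_1-n_2$. Then $N\equiv-r^2 \bmod 4k$, and
\[ n\cdot x=kt+\frac{yN}{4k}+\frac{y}{4k}\Big(r+\frac{2kx_3}{y}\Big)^2 \, . \]
We replace $y$ by $4t/3$ in the middle term if $N<0$, and by $y_0$ elsewhere. The resulting majorants decrease with $t$, so we may take $t$ minimal. A Gaussian sum over a translate of $\zz$ is largest for $\zz$ itself. We use the table for $N\leq15$ and Lemma \ref{coeff} beyond. Completing the square in $\pi\sqrt N-y_0N/4k$ shows that each $k\geq5$ contributes at most $2k^3e^{(1.82-t)k}$ to either sum. In total this is less than $0.0003$.

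Consider (\ref{tailU}). For $k=2$ the sum of $|a_n|e^{-yN/4k}$ over $N$ is at most $39.6$ for even $r$ and $14.2$ for odd $r$. The Gaussian sum over either parity is at most $1.132$. So $k=2$ contributes less than $0.0053$. For $k=3,4$ the sums over $N$ are at most $140$ and $700$, and the full Gaussian sums are at most $1.53\sqrt k$. These two values of $k$ contribute less than $0.0007$.

Now consider (\ref{tailV}). We have $\partial A_n=10b_n(1+n\cdot x-kt)/(t^2y)$. Take first $k=1$. The terms with $N=-1$ have $n\cdot x-t$ equal to $-v$, $2x_3-v$, $2x_2-v$, or at least $2y$. They contribute at most
\[ \frac{10e^{-t}}{t^2}\cdot\frac{|1-v|e^v+1.09}{\max(4v,y_0)}<0.00275 \, , \]
as $v\leq t/3$. For every real $s$ we have $\sum_jg(y_0(j+s)^2)\leq1.23$ by Poisson summation, and $\sum_je^{-y_0(j+s)^2}\leq1.01$. So the terms with $N\geq0$ contribute at most
\[ \frac{10e^{-t}}{t^2y_0}\sum_{N\geq0}|\tilde c(N)|\,\big(1.23+1.01\,y_0N/4\big)\,e^{-y_0N/4}<0.00305 \, . \]
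For $k\geq2$ the coefficient in (\ref{tailV}) is $|(k-1)p_n-\beta_nb_n|$, where
\[ 0\leq\beta_n\leq0.398\big((k-0.783)(1+n\cdot x)-k\big) \, . \]
For $0\leq N\leq15$ the numbers $p_n$ and $b_n$ have the same sign, so the larger of the two terms is a bound. If $k=2$ and $r=0$ we use the better estimate $n\cdot x=2(x_1+x_3)+yN/8\geq2y_0+y_0N/8$. For $k=2$ the classes $r\equiv0$, $r\equiv2$ and $r\equiv\pm1 \bmod 4$ then contribute at most $0.0009$, $0.0016$ and $0.0015$. Finally $k=3,4$ contribute at most $0.0004$. The total is at most $0.0105$.
\end{proof}

The same estimates show that $U$ and $V$ tend to $-\infty$ as $t\to\infty$ through reduced matrices. Hence both functions attain their maxima.

\section{The Bolza point} \label{bolza}

The period lattice of $A_0$ is similar to $D_4$, see \cite{bs} and its appendix by J.~Conway and N.~Sloane. This property characterizes $A_0$. Indeed, if $G(\Omega)$ is similar to $D_4$ then $\sqrt2\,G$ is even and integral, so the lattice is stable under multiplication by $\sqrt{-2}$. It becomes a unimodular hermitian lattice of rank two and minimum $2$ over $\zz[\sqrt{-2}]$. Take a minimal vector as first basis vector and reduce the off-diagonal entry modulo $2$. The only possibility is the matrix with diagonal $2,2$ and off-diagonal entry $1+\sqrt{-2}$.

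In particular $A_0$ has the period matrix $\Omega_0$ given by
\[ x_j=x_0=2\pi\sqrt2/3=2.96192\ldots \, , \qquad \theta_j=2\pi/3 \, , \]
since there $\sqrt2\,G$ is even of determinant $4$. We write $Y_0=\im\Omega_0$ and $G_0=G(\Omega_0)$. The subgroup $\Gamma=\mathrm{SL}_2(\ff_3)$ of $\mathrm{Aut}(M_0)=\mathrm{GL}_2(\ff_3)$ acts on $\cc^2$ as the binary tetrahedral group. It acts freely on non-zero vectors, hence transitively on the $24$ minimal vectors.

The Cayley transform centered at $\Omega_0$ identifies the Siegel half space with the symmetric matrices $Z$ whose singular values $\sigma_1,\sigma_2$ are less than one. The group $\Gamma$ acts linearly on $Z$, through the rotation group of the tetrahedron. So it has no invariant linear forms, and $\Omega_0$ is a critical point of $U$ and $V$, as observed in \cite{kkk}. The invariant real quadratic forms are $\alpha\tr Z\bar Z+\re(\beta\det Z)$. Their extreme ratios to $\tr Z\bar Z$ are attained on scalar matrices, that is, on the line $w_1=w_2=w_3$.

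Let $z=w-w(\Omega_0)$ and $\Delta=\Omega-\Omega_0$. We measure the distance to $\Omega_0$ by
\begin{align}
R^2&=2|z_*|^2+\tfrac13|z^\perp|^2=x_0^2\tr(Y_0^{-1}\Delta Y_0^{-1}\bar\Delta) \, , \label{R}\\
\varepsilon&=\tfrac14\tr(G_0^{-1}G)-1=\tfrac14\tr(Y^{-1}\Delta Y_0^{-1}\bar\Delta)=\sum_{j=1,2}\frac{\sigma_j^2}{1-\sigma_j^2} \, . \label{eps}
\end{align}
Since $\chi_{10}$ is a square, there is a holomorphic function $F$ with $F(0)=1$ and
\begin{equation} \label{F}
U-U(\Omega_0)=2\log|F(Z)|+5\log\det(1-Z\bar Z) \, .
\end{equation}
It is $\Gamma$-invariant, so $F=1+a\det Z+O(|Z|^3)$ for some $a\in\cc$.

\begin{lem} \label{values} We have $U(\Omega_0)>7.722$, $V(\Omega_0)>8.762$ and $|a|\leq2.1$. The quadratic Taylor term of $V$ at $\Omega_0$, as a function of $z$, is at most $-0.071R^2$.
\end{lem}
\begin{proof} The sums of the coefficients over all $n$ of degree $m$ are as follows.
\[ \begin{array}{c|rrrrrrr}
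m&1&2&3&4&5&6&7\\ \hline
a&6&63&-114&739.5&-3448.8&17811&-93305.1\\
p&0&60&-80&450&-1680&7460&-33840\\
b&-3&5.625&-14.111&42.703&-147.02&554.46&-2235.0
\end{array} \]
Restrict (\ref{U}) and (\ref{V}) to the line $w_j=x-i\theta$ and keep only these terms. At $\Omega_0$ the values are $7.72249$ and $8.76223$. To three decimals, the Hessians of $-U$ and $-V$ in $(x,\theta)$ are
\[ \begin{pmatrix}0.494&-0.218\\-0.218&0.646\end{pmatrix}, \qquad \begin{pmatrix}0.345&-0.077\\-0.077&0.400\end{pmatrix}, \]
with eigenvalues $0.570\pm0.231$ and $0.372\pm0.082$. By Lemma \ref{coeff} and (\ref{gauss}), the terms with $m\geq8$ change each value by less than $0.00012$, and change the Hessians by less than $0.008$ and $0.005$ in norm. By (\ref{F}) the eigenvalues for $-U$ are $(5\pm|a|)/x_0^2$. Thus $|a|\leq0.239\,x_0^2<2.1$. The smaller eigenvalue for $-V$ is at least $0.285$, and on the line we have $R^2=2|z_*|^2$. The last assertion follows from the description of the invariant forms.
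\end{proof}

This computation also gives the numerical values in the Introduction. Next we need a stable form of the theorem of Korkine and Zolotareff that $\min G\leq\sqrt2$.

\begin{prop} \label{lattice} Assume $\min G(\Omega)\geq\mu\sqrt2$ with $0.9483\leq\mu\leq1$. After replacing $\Omega$ by an equivalent matrix we have
\[ 1+\varepsilon\leq\tfrac18\big(9\mu-\sqrt{9\mu^2-8}\,\big) \, , \qquad \tr(Y_0Y^{-1})\leq2(1+\varepsilon) \, . \]
\end{prop}
\begin{proof} By Voronoi's theorem we can write $G^{-1}=\sum c_\lambda\lambda\lambda^t$ with $c_\lambda\geq0$, where $\lambda$ runs through the minimal vectors of some perfect form $P$. By Korkine and Zolotareff, $P$ is of type $A_4$ or $D_4$. For both results see \cite{ma}, Chapters 6 and 7. Normalize $\det P=1$ and put $T=\frac14\tr(PG^{-1})$, so that $T\geq1$. From $4=\sum c_\lambda G[\lambda]$ we get $T\leq\min P/(\mu\sqrt2)$. For $A_4$ we would have $\min P=2\cdot5^{-1/4}<\mu\sqrt2$, which is impossible. So $P$ is of type $D_4$ and $T\leq1/\mu$.

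We claim that $P$ is symplectic. Let $S$ be the standard alternating matrix. As $\sqrt2P$ is even, $\tr(PSPS^t)$ is an integer. It is at least $4$, with equality only if $P$ is symplectic. Put $B=G^{-1/2}PG^{-1/2}$ and $B'=SBS^t$. The matrix $C=\frac12(B+B')$ commutes with $S$, so its eigenvalues come in equal pairs. It has trace $4T$ and determinant at least $1$. Therefore
\[ \tr(PSPS^t)=\tr BB'\leq\tr C^2\leq8T^2-4<5 \, , \]
which proves the claim. We may now assume that $P=G_0$, and then $T=1+\varepsilon$.

Consider the numbers $\ell_\lambda=G[\lambda]/\sqrt2\geq\mu$ for the twelve pairs of minimal vectors of $G_0$. These pairs form three orthogonal frames. On each frame the four numbers have mean $T$, so the sum of $(\ell_\lambda-T)^2$ over a frame is at most $12(T-\mu)^2$. The minimal vectors form a spherical $4$-design, and the eigenvalues of $G_0^{-1}G$ come in reciprocal pairs. This gives
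\[ 36(T-\mu)^2\geq\sum_\lambda(\ell_\lambda-T)^2=\tr(G_0^{-1}G-T)^2\geq4(T^2-1) \, . \]
So $T$ does not lie strictly between the numbers $\frac18(9\mu\pm\sqrt{9\mu^2-8})$. The larger one exceeds $1/\mu$, and the first inequality follows.

Finally, $\frac12\tr(Y_0Y^{-1})$ is the mean of $\ell_\lambda$ over the minimal vectors $(1,0)$, $(0,1)$ and $(1,1)$. Its average over the $\Gamma$-translates of $\Omega$ is $T$. So some translate satisfies the second inequality.
\end{proof}

\section{Proof of Theorem A}

We begin with four elementary inequalities. For positive $\alpha,\alpha',\beta$ we have Wolstenholme's inequality
\begin{equation} \label{wol}
-\alpha\cos\theta_2-\alpha'\cos\theta_3-\beta\cos(\theta_2+\theta_3)\leq\frac{\alpha\alpha'}{2\beta}+\frac\beta2\Big(\frac{\alpha}{\alpha'}+\frac{\alpha'}{\alpha}\Big) \, .
\end{equation}
It is the expansion of $|1+(\beta/\alpha')e^{i\theta_2}+(\beta/\alpha)e^{-i\theta_3}|^2\geq0$. If $\alpha<\beta$ then
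\begin{equation} \label{edge}
-\alpha\cos\theta_2-\beta\cos(\theta_2+\theta_3)\leq|\alpha+\beta e^{i\theta_3}|\leq\beta-\alpha+\frac{\alpha\beta}{\beta-\alpha}(1+\cos\theta_3) \, .
\end{equation}
Concavity of the logarithm gives, for $u=\rho e^{i\theta}$,
\begin{align}
2\log|1-u|&\leq-1.84\rho\cos\theta+0.92\rho^2+0.0034 \, , \label{log1}\\
\log|1-u|&\leq\log(1+\rho)-\rho(1+\rho)^{-2}(1+\cos\theta) \, . \label{log2}
\end{align}
From now on we write $q=u_2u_3$, $Q=e^{-y}$ and $d=y/2-x_3$. Note that $v=y/4-d^2/y$.

\begin{prop} \label{shortU} If $U$ is maximal at a reduced $\Omega$, then $t<4.685$.
\end{prop}
\begin{proof} Suppose that $t\geq4.685$. At the maximum we have $U=U+\partial U$, and the terms with $n_1=1$ cancel on the right. Since $e_1=t+y-v$, we get from (\ref{U}) and (\ref{tailU}) that
\[ U<(5\log t-t+5/t-1)+J+0.007 \, , \]
where
\begin{align*}
J={}&5\log y-y+v+2\log|1-u_2|+2\log|1-u_3|\\
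&+\sum_{j\geq1}\big(20\log|1-q^j|+2\log|1-q^ju_2|+2\log|1-q^ju_3|\big) \, .
\end{align*}
The function of $t$ is decreasing, and is less than $3.105$ at $4.685$. We show that $J<4.61$. This gives $U<7.722$, contrary to Lemma \ref{values}.

The sum over $j$ is at most $-20Q\cos(\theta_2+\theta_3)+2.01Q(|u_2|+|u_3|)+30.1Q^2$. Assume first that $x_3\geq1.95$. Apply (\ref{log1}) to $u_2$ and $u_3$, and then (\ref{wol}). This yields
\[ J\leq5\log y-\frac{3y}4-\frac{d^2}y+0.0915+21.84\,Q\cosh2d+4.02\,Q^{3/2}\cosh d+30.1\,Q^2 \, . \]
The right hand side is convex in $d^2$, so it suffices to take $d=0$ or $d=y/2-1.95$. The two resulting functions of $y\geq y_0$ have maxima $4.6098$ (near $y=6.33$) and $4.6064$ (near $y=5.6$).

Now assume that $x_3\leq1.95$. Apply (\ref{log1}) to $u_2$ and (\ref{log2}) to $u_3$, and then (\ref{edge}) with $\alpha=1.84|u_2|$ and $\beta=20Q$. Here $\alpha<0.65\beta$, so
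\[ \alpha\beta/(\beta-\alpha)<0.17<2|u_3|(1+|u_3|)^{-2} \, . \]
The terms in $1+\cos\theta_3$ can therefore be dropped, and
\[ J\leq5\log y-y-x_3^2/y+2\log\big(2\cosh(x_3/2)\big)+(20-1.84e^{x_3})Q+0.014 \, . \]
The first three terms exceed their value at $y_0$ by less than $0.006$, and the term in $Q$ decreases with $y$. For $y=y_0$ the right hand side has maximum $4.592$, near $x_3=1.83$. So $J<4.6$.
\end{proof}

We can now prove Theorem A. Let $\Omega$ maximize $U$. Since $\pi\sqrt2/4.685>0.9483$, Propositions \ref{shortU} and \ref{lattice} allow us to assume that $\varepsilon<0.029$. Let $Z$ correspond to $\Omega$, and put
\[ f(s)=F(sZ)=\sum_{k\geq0}f_ks^k \, , \qquad C=|f(1)|\det(1-Z\bar Z)^{5/2}\geq1 \, . \]
We have $f_0=1$ and $f_1=0$, and $|f_2|\leq|a|\sigma_1\sigma_2\leq1.05\,\varepsilon$. Maximality and (\ref{F}) give $|f(s)|\leq C(1-\varepsilon|s|^2)^{-5/2}$ for $\varepsilon|s|^2<1$. By Cauchy's estimate,
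\[ |f_k|\leq C\,C_k\,\varepsilon^{k/2} \, , \qquad C_k=(1+5/k)^{k/2}(1+k/5)^{5/2} \, . \]
The derivative of $U$ along $sZ$ vanishes at $s=1$. By (\ref{eps}) and (\ref{F}) this says that $f'(1)=5\varepsilon f(1)$. Hence
\[ (3-5\varepsilon)f(1)=3f(1)-f'(1)=3+f_2-\sum_{k\geq4}(k-3)f_k \, . \]
Now $|f(1)|\geq C(1+\varepsilon)^{5/2}$, and $\sum_{k\geq4}(k-3)C_k\,0.029^{(k-4)/2}<38.4$. Dividing by $C$ we obtain
\[ 3+2.5\,\varepsilon-7.2\,\varepsilon^2\leq(3-5\varepsilon)(1+\varepsilon)^{5/2}\leq3+1.05\,\varepsilon+38.4\,\varepsilon^2 \, . \]
So $1.45\,\varepsilon\leq45.6\,\varepsilon^2$. As $\varepsilon<0.029$ this forces $\varepsilon=0$, that is, $\Omega=\Omega_0$. Theorem A follows.

\section{Proof of Theorem B}

The function $V$ is not the logarithm of the norm of a holomorphic form, so Cauchy's estimate is not available. We use the Fourier series in its place, at the cost of needing a better bound for $t$. Theorem B is an immediate consequence of the next two propositions.

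\begin{prop} \label{shortV} If $V$ is maximal at a reduced $\Omega$, then $t<4.62$.
\end{prop}

\begin{prop} \label{local} If $V$ is maximal at $\Omega$ and $\min G(\Omega)\geq2\pi/4.62$, then $\Omega$ is equivalent to $\Omega_0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{shortV}] Suppose that $t\geq4.62$. For $u=e^{-x+i\theta}$ put
\begin{equation} \label{L}
L(u)=\sum_{k\geq1}\frac{g(kx)\cos k\theta}{k^3}=-\int_x^\infty s\log|1-e^{-s+i\theta}|\,ds \, .
\end{equation}
We have $e_1+e_3/e_2=t+y-v^2/t$. From $V=V+\partial V$, (\ref{V}) and (\ref{tailV}) we get
\begin{equation} \label{K}
V<5\log t+\frac5t-\frac56(t+1)+J_0+\frac{10(t-1)}{t^2}\Lambda+0.011 \, ,
\end{equation}
where
\begin{align*}
J_0&=5\log y-\frac{5y}6+20\sum_{j\geq1}\log|1-q^j|<4.05 \, ,\\
\Lambda&=\frac{v^2}{12}+\frac1y\Big(\zeta(3)+2\sum_{j\geq1}L(q^j)-\sum_{j\geq0}\big(L(q^ju_2)+L(q^ju_3)\big)\Big) \, .
\end{align*}
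If $\Lambda<0.1$ then (\ref{K}) gives $V<8.3$. Otherwise its right hand side decreases with $t$, and $V<4.062+J$ with $J=J_0+1.696\Lambda$. By Lemma \ref{values} it suffices to show that $J<4.7$.

Put $\gamma=1.696/y$ and $B=20-2\gamma(1+y)$. The terms of $J$ involving powers of $q$ alone add up to at most $-BQ\cos(\theta_2+\theta_3)+39Q^2$. For $l=2,3$ we have
\[ \sum_{j\geq1}|L(q^ju_l)|\leq1.01\,g(y+x_l) \, , \qquad -L(u_l)\leq-g(x_l)\cos\theta_l+0.134\,g(2x_l) \, , \]
the latter provided that $x_l\geq1.95$.

Assume first that $x_3\geq1.95$. Apply (\ref{wol}) with $\alpha=\gamma g(x_2)$, $\alpha'=\gamma g(x_3)$ and $\beta=BQ$. Since $0\leq\log(\alpha'/\alpha)\leq2dy/(y+2)$, we find
\begin{align*}
J\leq{}&5\log y-\frac{5y}6+\frac{1.696\,v^2}{12}+\gamma\zeta(3)+\frac{\gamma^2\big((1+y/2)^2-d^2\big)}{2B}+BQ\cosh\frac{2dy}{y+2}\\
&+0.27\,\gamma g(y)\cosh2d+2.02\,\gamma g(3y/2)\cosh d+39Q^2 \, .
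\end{align*}
This is convex in $d^2$. For $d=0$ its maximum over $y\geq y_0$ is $4.6986$, near $y=6.05$. For $d=y/2-1.95$ it is $4.6990$, near $y=5.53$.

Now assume that $x_3\leq1.95$. By (\ref{log2}) and the integral in (\ref{L}),
\[ -L(u_3)\leq-L(-e^{-x_3})-0.375(1+\cos\theta_3) \, . \]
Apply (\ref{edge}) with the same $\alpha$ and $\beta$ as before. We have $\alpha<0.72\beta$. The quotient $g(x_2)/(1-\alpha/\beta)$ is largest at $y=y_0$, $x_3=1.95$, where it is less than $0.36$. So the terms in $1+\cos\theta_3$ can be dropped, and
\begin{align*}
J\leq{}&5\log y-\frac{5y}6+\frac{1.696\,v^2}{12}+\gamma\big(\zeta(3)-L(-e^{-x_3})\big)\\
&+(\beta-\alpha)+\gamma\big(0.134\,g(2x_2)+1.01\,g(y+x_2)+1.01\,g(y+x_3)\big)+39Q^2 \, .
\end{align*}
Fix $x_3$. The second line decreases with $y$. Since $\zeta(3)-L(-e^{-x_3})\geq1.61$ and $v\leq y/4$, the derivative of the first line is at most $5.27/y-5/6-2.73/y^2$. So the first line exceeds its value at $y_0$ by less than $0.007$. For $y=y_0$ the right hand side has maximum $4.6896$, near $x_3=1.8$. Hence $J<4.7$ in this case too.
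\end{proof}

\begin{proof}[Proof of Proposition \ref{local}] We apply Proposition \ref{lattice} with $\mu=0.9616$, which gives $\varepsilon\leq0.011$. Let $\ell\pm\sigma$ be the eigenvalues of $Y_0Y^{-1}$, with $\sigma\geq0$. The numbers $\ell_\lambda$ at $(1,0)$, $(0,1)$, $(1,1)$ have the form $\ell+\sigma\cos(\psi+2\pi j/3)$ and are at least $\mu$. Therefore
\[ \mu\leq\ell\leq1.011 \, , \qquad \sigma\leq2(\ell-\mu) \, . \]
Put $\xi=\re z$. The eigenvalues of $Y_0^{-1}Y$ are $1+\eta_\pm$, where $\eta_\pm=(\xi_*\pm|\xi^\perp|/\sqrt6)/x_0$. By (\ref{R}) and (\ref{eps}) we also have $R^2\leq4x_0^2\varepsilon/(\ell-\sigma)$. It follows that
\begin{equation} \label{box}
R^2\leq0.424 \, , \qquad |\eta_\pm|\leq0.1 \, , \qquad \xi_*\geq-0.033 \, , \qquad |\xi^\perp|\leq0.71 \, .
\end{equation}

Consider the segment $w(s)=w(\Omega_0)+sz$ for $0\leq s\leq1$, and put
\begin{align*}
E(s)&=\frac{e_2}{3x_0^2}=(1+s\eta_+)(1+s\eta_-)=\Big(1+\frac{s\xi_*}{x_0}\Big)^2-\frac{s^2|\xi^\perp|^2}{6x_0^2} \, ,\\
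h(s)&=E(s)\big(V(\Omega)-V(w(s))\big) \, .
\end{align*}
As $h(1)=h'(1)=0$, integration by parts gives
\[ 3h(0)+2h'(0)+\tfrac12h''(0)=\tfrac1{24}\langle h^{(4)}\rangle \, , \qquad \textrm{where } \langle f\rangle=12\int_0^1s(1-s)^2f(s)\,ds \, . \]
The point $\Omega_0$ is critical, $V(\Omega)\geq V(\Omega_0)$, and $3+2E'(0)+\frac12E''>0$. So Lemma \ref{values} implies
\begin{equation} \label{lower}
\langle h^{(4)}\rangle\geq24\cdot0.071\,R^2\geq1.7\,R^2 \, .
\end{equation}
We will show that $\langle h^{(4)}\rangle\leq1.64\,R^2$, so that $R=0$.

After multiplication by $E$, the rational terms in (\ref{V}) become polynomials of degree at most three, and do not contribute. By (\ref{box}) the logarithmic term satisfies
\begin{equation} \label{logterm}
|(5E\log E)^{(4)}|\leq0.4(\eta_+^2+\eta_-^2)\leq0.05\,R^2 \, .
\end{equation}
It remains to treat the Fourier terms. We have $EA_n=p_nE-(10/3x_0^2)\,b_n(1+n\cdot x)$, and $10/3x_0^2<0.38$. Put $\nu=n\cdot z$. Then
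\begin{align*}
\big((1+n\cdot x)u^n\big)^{(4)}&=\nu^3\big((1+n\cdot x)\nu-4\re\nu\big)u^n \, ,\\
(Eu^n)^{(4)}&=\big(\nu^3(E\nu-4E')+6E''\nu^2\big)u^n \, .
\end{align*}
The first expression has modulus at most $g(n\cdot x)|\nu|^4$, because $n\cdot x\geq1$. The second is needed only when $p_n\neq0$, and then $N\geq0$ and $m\geq2$. Let $z'$ be obtained from $z$ by multiplying the component $\xi_*$ by
\[ 1-\frac{8(1+s\xi_*/x_0)}{mx_0E}\in[-1,1] \, . \]
By (\ref{box}) we have $|E\nu-4E'-E\,n\cdot z'|\leq4|\xi^\perp|^2/3x_0^2<0.0767$ and $6|E''|\leq0.12$. For $N\geq0$ we also have $|\nu|\leq mR$. So the second expression has modulus at most
\[ \big(E\,|\nu|^3\,|n\cdot z'|+(0.05m+0.12)|\nu|^2\big)e^{-n\cdot x} \, . \]

Put $D_n=0.033m+0.71|n^\perp|$. Then $n\cdot x\geq mx_0-sD_n$. Since $E\leq e^{2s\xi_*/x_0}$, we even have $Ee^{-n\cdot x}\leq e^{-mx_0+sD_n}$. Define
\[ f_n(x)=|p_n|e^{-x}+0.38|b_n|\,g(x) \, , \qquad W_n=\tfrac35f_n(mx_0)+\tfrac25f_n(mx_0-D_n) \, . \]
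The function $f_n$ is decreasing and convex for $x\geq1$, and $\langle s\rangle=\frac25$. Hence $\langle f_n(mx_0-sD_n)\rangle\leq W_n$.

The weights $W_n$ are symmetric in $n$, so we may average over the permutations of $n$. The number $\omega=n^\perp\cdot z^\perp$ has mean zero. The mean of $|\omega|^2$ is $\frac12|n^\perp|^2|z^\perp|^2$, and the mean of $|\omega|^4$ is at most $\frac38|n^\perp|^4|z^\perp|^4$. By the Cauchy-Schwarz inequality for the covariance of $|\omega|^2$ and $\omega$, the mean of $|\omega|^2\omega$ has modulus at most $\frac14|n^\perp|^3|z^\perp|^3$. As $\nu=mz_*+\omega$, the mean of $|\nu|^4$ is at most
\[ \Pi_n=m^4|z_*|^4+3m^2|n^\perp|^2|z_*|^2|z^\perp|^2+m|n^\perp|^3|z_*||z^\perp|^3+\tfrac38|n^\perp|^4|z^\perp|^4 \, . \]
By H\"older's inequality the same bound holds for the mean of $|\nu|^3|n\cdot z'|$. For $N\geq0$ the mean of $|\nu|^2$ is at most $\frac12m^2R^2$. Together with (\ref{logterm}) this proves
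\begin{equation} \label{upper}
\langle h^{(4)}\rangle\leq0.05\,R^2+\frac{R^2}2\sum_{n\,:\,m\geq2}(0.05m+0.12)\,m^2W_n+\sum_nW_n\Pi_n \, .
\end{equation}

The following table gives upper bounds for the sums over all $n$ of degree $m$.
\[ \begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&\geq8\\ \hline
m^4W_n&0.29&4.45&1.72&1.84&0.92&0.46&0.22&0.91\\
m^2|n^\perp|^2W_n&0.191&0.778&0.103&0.135&0.043&0.021&0.008&0.16\\
|n^\perp|^4W_n&0.128&0.154&0.027&0.016&0.004&0.002&0.001&0.027
\end{array} \]
The first seven columns are finite sums, computed from the coefficients listed in Section \ref{fourier}. For the last column we use Lemma \ref{coeff}, the inequalities (\ref{gauss}), and $0.71|n^\perp|\leq|n^\perp|^2/m+0.1261m$. They bound the sum of $m^4W_n$ over the $n$ of degree $m$ with $N>0$ by $16.6\,m^2(0.3173^m+0.372^m)$. For these $n$ we have $|n^\perp|^2\leq m^2/6$. The terms with $N\leq0$ add less than $0.001$ to each row.

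The row sums are less than $10.9$, $1.45$ and $0.36$. By Cauchy-Schwarz, $\sum_nm|n^\perp|^3W_n<0.723$. Write $|z_*|=R\alpha/\sqrt2$ and $|z^\perp|=\sqrt3R\beta$ with $\alpha^2+\beta^2=1$. Using $2\alpha\beta^3\leq\alpha^2\beta^2+\beta^4$ and (\ref{box}) we get
\[ \sum_nW_n\Pi_n\leq(2.73\,\alpha^4+7.86\,\alpha^2\beta^2+2.55\,\beta^4)R^4\leq3.3\,R^4\leq1.4\,R^2 \, . \]
By the first row of the table, the middle term of (\ref{upper}) is at most $0.19\,R^2$. Thus $\langle h^{(4)}\rangle\leq1.64\,R^2$. Comparing with (\ref{lower}) we conclude that $R=0$, that is, $\Omega=\Omega_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{au} P. Autissier, \emph{Un lemme matriciel effectif}. Math. Z. 273 (2013), 355--361.

\bibitem{bo} J.-B. Bost, \emph{Fonctions de Green-Arakelov, fonctions th\^eta et courbes de genre $2$}. C. R. Acad. Sci. Paris S\'er. I 305 (1987), 643--646.

\bibitem{bmm} J.-B. Bost, J.-F. Mestre, L. Moret-Bailly, \emph{Sur le calcul explicite des ``classes de Chern'' des surfaces arithm\'etiques de genre $2$}. Ast\'erisque 183 (1990), 69--105.

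\bibitem{br} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}. Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{bs} P. Buser, P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, with an appendix by J. H. Conway and N. J. A. Sloane. Invent. Math. 117 (1994), 27--56.

\bibitem{ez} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}. Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{fa} G. Faltings, \emph{Calculus on arithmetic surfaces}. Ann. of Math. 119 (1984), 387--424.

\bibitem{gn} V. Gritsenko, V. Nikulin, \emph{Siegel automorphic form corrections of some Lorentzian Kac-Moody Lie algebras}. Amer. J. Math. 119 (1997), 181--224.

\bibitem{dj} R. de Jong, \emph{Admissible constants for genus $2$ curves}. Bull. Lond. Math. Soc. 42 (2010), 405--411.

\bibitem{kkk} C. Klein, A. Kokotov, D. Korotkin, \emph{Extremal properties of the determinant of the Laplacian in the Bergman metric on the moduli space of genus two Riemann surfaces}. Math. Z. 261 (2009), 73--108.

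\bibitem{ma} J. Martinet, \emph{Perfect lattices in Euclidean spaces}. Grundlehren Math. Wiss. 327, Springer, 2003.

\bibitem{ops} B. Osgood, R. Phillips, P. Sarnak, \emph{Extremals of determinants of Laplacians}. J. Funct. Anal. 80 (1988), 148--211.

\bibitem{pi} B. Pioline, \emph{A Theta lift representation for the Kawazumi-Zhang and Faltings invariants of genus-two Riemann surfaces}. J. Number Theory 163 (2016), 520--541.

\bibitem{wi1} R. Wilms, \emph{New explicit formulas for Faltings' delta-invariant}. Invent. Math. 209 (2017), 481--539.

\bibitem{wi2} R. Wilms, \emph{A uniform lower bound for the Zhang-Kawazumi invariant and applications to the Bogomolov conjecture}. Preprint, arXiv:2609.35736.

\end{thebibliography}

\end{document}
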